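\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for the structure equation]{Uniqueness and non-uniqueness in law\\ for \'Emery's structure equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Structure equation, normal martingale, uniqueness in law, martingale problem, predictable representation}
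\subjclass[2020]{Primary: 60G44, Secondary: 60H10, 60J76}

\begin{abstract}
By a theorem of Meyer, the structure equation $\mathrm{d}[X]_t=\mathrm{d}t+f(X_{t-})\,\mathrm{d}X_t$ has a martingale solution for every continuous $f$. We settle the corresponding uniqueness problem for continuously differentiable and for Lipschitz coefficients.

Uniqueness in law holds for every $f\in C^1(\R)$, with no condition on the zeros or the growth of $f$, and for every $f$ with Lipschitz constant at most one. In particular, all the resulting martingales have the predictable representation property. In contrast, we construct a nonnegative, compactly supported Lipschitz coefficient for which uniqueness in law fails from every initial value.
\end{abstract}

\maketitle

\section*{Introduction}

\emph{Structure equations} were introduced by \'Emery \cite{emery} in the study of normal martingales, that is, martingales $X$ for which $X_t^2-t$ is a martingale too. In the Markovian case the equation reads
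\begin{equation}\label{SE}\tag{SE}
[X]_t=t+\int_0^t f(X_{s-})\dd X_s,\qquad X_0=x .
\end{equation}
For $f=0$ it characterizes Brownian motion, for a constant $f\neq0$ a rescaled compensated Poisson process, and for $f(y)=-y$ the Az\'ema martingale.

In 1989, Meyer \cite{meyer} proved that \eqref{SE} has a solution whenever $f$ is continuous. His construction is by compactness and leaves uniqueness in law open. The main reason to ask for uniqueness is the implication
\[
\text{uniqueness in law}\implies\text{predictable representation property},
\]
see \cite{emery}. The latter property underlies the complete market models with jumps of Dritschel and Protter \cite{DP}. Structure equations also appear in stochastic control \cite{BMR}.

Uniqueness is known for particular coefficients. If $f$ has no zeros, then the solution is piecewise deterministic: it moves with velocity $-1/f$, and jumps by $f$ at rate $1/f^2$. \'Emery \cite{emery} proved uniqueness for affine $f$, and Phan \cite{phan} treated the asymmetric Az\'ema martingales, for which $f$ is linear on each half-line. As far as we know, it has not been decided whether uniqueness holds for all smooth coefficients, or for all Lipschitz ones. The difficulty lies at the zeros of $f$, where the velocity and the jump rate blow up and the generator changes from order one to order two. The zero set of a smooth function can be any closed set.

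In this paper we answer both questions.
\begin{itemize}
\item Uniqueness in law holds for every $f\in C^1(\R)$, and for every $f$ with Lipschitz constant at most one (Theorem \ref{th:unique}).
\item There is a nonnegative, compactly supported Lipschitz function $f$ for which uniqueness in law fails for every $x$ (Theorem \ref{th:nonunique}).
\end{itemize}

The main step for uniqueness concerns coefficients for which no jump crosses a zero. We apply an inequality of Kato type (cf.\ \cite{kato}) to the difference of two resolvent measures, and show that its positive and negative parts cannot both persist at a zero of $f$. This yields a maximum principle that is insensitive to the shape of the zero set. The remaining zeros are isolated, and the cases are combined by the localization method of Stroock and Varadhan \cite{SV}.

The counterexample has jumps that cross a Cantor set of zeros on all scales. As in the examples of Nadirashvili \cite{nadirashvili} and Safonov \cite{safonov} for diffusions with measurable coefficients, two approximations of one multiscale coefficient lead to different limits. Our coefficient makes the process evaluate an infinite binary tree of noisy NAND gates. The errors stay small for the same reason as in von Neumann's restoring organ \cite{neumann}, so the output remembers the parity of the depth at which the tree was cut.

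\subsection*{Overview of the paper}
Section \ref{sec:prelim} collects facts on the martingale problem for \eqref{SE} and on resolvent measures. In Section \ref{sec:ass} we state our condition on the coefficient and give examples. The uniqueness theorem is proved in Section \ref{sec:unique}, and the counterexample is constructed in Section \ref{sec:non}. The last two sections can be read independently.

\subsection*{Notation}
All coefficients are continuous functions $f\colon\R\to\R$. We write
\begin{itemize}
\item $Z=\{f=0\}$, and call the components of $\R\setminus Z$ the \emph{gaps},
\item $\theta(y)=y+f(y)$, and $\theta\#\mu$ for the image of a measure $\mu$ under $\theta$,
\item $Av(y)=\int_0^1 v(y+sf(y))\dd s$,
\item $K(y,\cdot)$ for the law of $y+Sf(y)$, where $S$ has density $2(1-s)$ on $[0,1]$,
\item $\mu K=\int K(y,\cdot)\,\mu(\mathrm{d}y)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

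\subsection{The martingale problem}

\begin{definition}
A \emph{solution from $x$} is a c\`adl\`ag local martingale $X$, on some filtered probability space, which satisfies \eqref{SE}. We call $f$ \emph{well-posed} if for every $x\in\R$, all solutions from $x$ have the same law.
\end{definition}

Recall that solutions exist for every continuous $f$ and every $x$ \cite{meyer}. The associated operator is
\begin{equation}\label{eq:L}
L\varphi=\frac{\varphi\circ\theta-\varphi-f\varphi'}{f^2}=\frac{A\varphi'-\varphi'}{f}\quad\text{on }\R\setminus Z,\qquad L\varphi=\tfrac12\varphi''\quad\text{on }Z.
\end{equation}
By Taylor's formula, $L\varphi(y)=\frac12\int\varphi''(z)K(y,\mathrm{d}z)$ for $\varphi\in C^2(\R)$. Put
\[
M^\varphi_t=\varphi(X_t)-\varphi(X_0)-\int_0^tL\varphi(X_s)\dd s .
\]
The next lemma is standard. For $\varphi\in C^2$, part (i) is \'Emery's change of variables formula \cite{emery}.

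\begin{lemma}\label{lem:MP}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every solution $X$ is a square integrable martingale with $\langle X\rangle_t=t$ and $\Delta X_t\in\{0,f(X_{t-})\}$. If $\varphi\in C^1(\R)$ is of class $C^2$ on a neighbourhood of $Z$, then $M^\varphi$ is a local martingale.
\item A c\`adl\`ag process with $X_0=x$, for which $M^\varphi$ is a martingale for all $\varphi\in C_c^\infty(\R)$, is a solution.
\item Let $f_n\to f$ locally uniformly, let $x_n\to x$, and let $X^n$ be a solution from $x_n$ with coefficient $f_n$. Then $(X^n)$ is tight in the Skorokhod space, and every limit is a solution from $x$ with coefficient $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): By \eqref{SE}, $[X]_t-t$ is a local martingale and $(\Delta X)^2=f(X_-)\Delta X$. This gives the first sentence. The continuous martingale part of \eqref{SE} reads $\int f(X_-)\dd X^c=0$, so $\mathrm{d}\langle X^c\rangle$ is carried by $\{X_-\in Z\}$. For $\varphi\in C^2$, It\^o's formula therefore becomes
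\[
\varphi(X_t)=\varphi(x)+\int_0^t\varphi'(X_{s-})\dd X_s+\int_0^tL\varphi(X_{s-})\dd[X]_s,
\]
and it remains to insert \eqref{SE}. For general $\varphi$, mollification gives smooth $\varphi_n$ with $\varphi_n\to\varphi$ and $L\varphi_n\to L\varphi$ locally uniformly. We can pass to the limit because $X$, stopped on leaving a bounded interval, is bounded.

(ii): Let $\tau$ be the exit time from $(-R,R)\ni x$, and let $R'=R+\max_{[-R,R]}|f|$. If $\varphi\ge0$ is supported outside $[-R',R']$, then $L\varphi=0$ on $[-R,R]$, so $\E\varphi(X_{t\wedge\tau})=0$. Hence $|X_{\cdot\wedge\tau}|\le R'$, and $M^\varphi$ is a local martingale for every polynomial $\varphi$. In particular, $X$ is one.

Put $D\varphi=A\varphi'$. Since $L(\varphi\psi)-\varphi L\psi-\psi L\varphi=D\varphi\,D\psi$, we have $\langle M^\varphi,M^\psi\rangle_t=\int_0^t(D\varphi\, D\psi)(X_s)\dd s$. Thus $M^\varphi-\int D\varphi(X_-)\dd X$ has bracket zero and vanishes. For $\varphi(y)=y^2$ this is \eqref{SE}.

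(iii): For bounded stopping times $\sigma$ we have $\E(X^n_{\sigma+h}-X^n_\sigma)^2=h$. Tightness follows from Doob's inequality and Aldous' criterion \cite{aldous}. For $\varphi\in C_c^\infty$, the functions $L_n\varphi$ converge to $L\varphi$ boundedly and locally uniformly. So every limit satisfies the hypothesis of (ii).
\end{proof}

\begin{lemma}\label{lem:local}
Let $O\subset\R$ be open. Suppose that near each point of $O$, the function $f$ agrees with some well-posed coefficient. Suppose also that every solution from a point of $O$ stays a.s.\ in a (random) compact subset of $O$ on each bounded time interval. Then the solution from each $x\in O$ is unique in law.
\end{lemma}

\begin{proof}
Choose bounded open intervals $U_1,U_2,\ldots$, on each of which $f$ agrees with a well-posed coefficient, and whose open middle halves cover $O$. Let $i(y)$ be the first index for which the middle half contains $y$.

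A well-posed martingale problem remains uniquely solvable when it is stopped at the first time that $X$ or $X_-$ leaves an open set \cite[Th.\ 4.6.1]{EK}. Put $\sigma_0=0$, and let $\sigma_{k+1}$ be the first time after $\sigma_k$ at which $X$ or $X_-$ leaves $U_{i(X_{\sigma_k})}$. Conditioning at these times shows inductively that the law of $X_{\cdot\wedge\sigma_k}$ is determined. On compact subsets of $O$, the distance from $y$ to the complement of $U_{i(y)}$ is bounded below. Since $X$ has left limits, it follows that $\sigma_k\to\infty$.
\end{proof}

\subsection{Resolvent measures}

For $\alpha>0$, the \emph{resolvent measure} of a solution $X$ is
\[
m(B)=\E\int_0^\infty e^{-\alpha t}\one_B(X_t)\dd t .
\]
These measures determine the one-dimensional distributions of $X$. For a martingale problem, uniqueness of the one-dimensional distributions for all initial laws implies uniqueness in law \cite[Th.\ 4.4.2]{EK}. Hence $f$ is well-posed as soon as $m$ depends only on $x$ and $\alpha$.

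\begin{lemma}\label{lem:res}
The measure $mK$ has a Lipschitz density $G$ which vanishes at infinity, and
\begin{equation}\label{eq:G}
G''=2(\alpha m-\delta_x)
\end{equation}
in the sense of distributions. If $|f(y)|\le\Lambda|y|$ for all $y$, then $m([-r,r])\le Cr$ for all $r>0$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty$, Lemma \ref{lem:MP} gives $\varphi(x)=\alpha\int\varphi\dd m-\frac12\int\varphi''\dd(mK)$. This is \eqref{eq:G}. As the right-hand side of \eqref{eq:G} is a finite signed measure, $G$ is a Lipschitz function. Being integrable, it vanishes at infinity. For the last claim, note that $K(y,\cdot)$ is carried by $[-(1+\Lambda)r,(1+\Lambda)r]$ when $|y|\le r$.
\end{proof}

\section{Assumptions on the coefficient}\label{sec:ass}

Apart from continuity, our condition only concerns the behaviour of $f$ near its zeros. The alternative that applies, and the constants, may vary from one zero to another.

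\begin{assumption}\label{ass}
The function $f$ is continuous. For every $z\in Z$ there are $\delta,\eta,\Lambda\in(0,\infty)$ such that one of the following holds on the whole set $\{0<|y-z|\le\delta\}$:
\begin{enumerate}[label=\textup{(\arabic*)},ref=\textup{(\arabic*)}]
\item\label{A1} $|f(y)|\le\dist(y,Z)$,
\item\label{A2} $0<f(y)/(y-z)\le\Lambda$,
\item\label{A3} $-2\le f(y)/(y-z)\le-\eta$,
\item\label{A4} $-\Lambda\le f(y)/(y-z)\le-\frac32$.
\end{enumerate}
\end{assumption}

\begin{example}\label{ex}
The following coefficients satisfy Assumption \ref{ass}.
\begin{enumerate}[label=\alph*)]
\item Every $f$ with Lipschitz constant at most one, by \ref{A1}.
\item Every $f\in C^1(\R)$. If $f'(z)=0$, choose $\delta$ with $|f'|\le1$ on $[z-2\delta,z+2\delta]$. For $|y-z|\le\delta$, this interval contains a zero nearest to $y$, so \ref{A1} holds. The cases $f'(z)>0$, $-2<f'(z)<0$ and $f'(z)\le-2$ fall under \ref{A2}, \ref{A3} and \ref{A4}, respectively.
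\end{enumerate}
Thus $f$ may change sign infinitely often in a bounded interval, and $Z$ may be a Cantor set of zero or positive measure.
\end{example}

\begin{remark}
Assumption \ref{ass} contains the affine coefficients of \cite{emery}. It contains the piecewise linear coefficients of \cite{phan} only for some pairs of slopes.
\end{remark}

\section{The uniqueness theorem}\label{sec:unique}

Our first main result is the following.

\begin{theorem}\label{th:unique}
If Assumption \ref{ass} holds, then $f$ is well-posed. In particular, every $f\in C^1(\R)$ and every $f$ with Lipschitz constant at most one is well-posed.
\end{theorem}

\begin{corollary}\label{cor}
Under Assumption \ref{ass}, the solution has the predictable representation property in its natural filtration, and the approximations in Lemma \ref{lem:MP}\textup{(iii)} converge to it in law.
\end{corollary}

We treat three classes of model coefficients, and then combine them by localization.

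\subsection{Jumps that do not cross zeros}

\begin{lemma}\label{lem:nocross}
Suppose that for every $y$, no zero of $f$ lies strictly between $y$ and $\theta(y)$. Suppose also that $|f|\le\Lambda\dist(\cdot,Z)$ for some $\Lambda\ge1$. Then $f$ is well-posed. In particular, this holds if $Z=\varnothing$.
\end{lemma}

\begin{proof}
Let $m_1,m_2$ be the resolvent measures of two solutions, for the same $x$ and $\alpha$, and let $G_1,G_2$ be as in Lemma \ref{lem:res}. Put $m=m_1-m_2$ and $G=G_1-G_2$, so that
\begin{equation}\label{eq:Gdiff}
G''=2\alpha m .
\end{equation}
Let $m=m_+-m_-$ be the Jordan decomposition, and let $G_\pm$ be the density of $m_\pm K$. Then $G=G_+-G_-$ and $0\le G_\pm\le G_1+G_2$ almost everywhere.

For $y\in Z$ we have $K(y,\cdot)=\delta_y$. For $y$ in a gap, $K(y,\cdot)$ is carried by the same gap. Consequently,
\begin{equation}\label{eq:split}
m(\mathrm{d}y)=G(y)\dd y\ \text{ on }Z,\qquad m_\pm(I)=\int_IG_\pm(y)\dd y\ \text{ for every gap }I .
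\end{equation}
In Steps 1 and 2 we fix a gap $I=(a,b)$, possibly unbounded. By reflection we may assume that $f>0$ on $I$.

\medskip\noindent\textbf{Step 1} (Convexity on a gap)

Put $n=m/f^2$, $n_\pm=m_\pm/f^2$ and $j=m/f$ on $I$. For compact $C\subset I$, the function $f$ is bounded below on the set of those $y\in I$ for which $[y,\theta(y)]$ meets $C$. Hence $\theta\#n_\pm$ are locally finite on $I$. Testing \eqref{eq:L} with $\varphi\in C_c^\infty(I)$ gives
\[
\tfrac12G''=\theta\#n-n+j',\qquad \tfrac12G_\pm''=\theta\#n_\pm-n_\pm+(m_\pm/f)'\qquad\text{on }I .
\]
By \eqref{eq:Gdiff}, $j'$ is a locally finite signed measure. So $j$ is a function of locally bounded variation, $m_\pm/f=j^\pm$, and
\[
j'=cj-\theta\#n,\qquad c=\alpha f+1/f .
\]
Let $w>0$ solve $w'=-cw$ on $I$. Then $(wj)'\ge-w\,\theta\#n_+$. The positive part of a function decreases by no more than the function itself does, so also $(wj^+)'\ge-w\,\theta\#n_+$. That is, $(j^+)'\ge cj^+-\theta\#n_+$. Therefore
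\[
\tfrac12G_+''\ge(c-1/f)j^+=\alpha m_+\ge0 .
\]
The same argument applies to $G_-$. From now on we use the convex versions of $G_\pm$ on each gap. They are bounded, so they have finite limits at both ends of the gap. The limit at an infinite end is $0$.

By this step and \eqref{eq:split}, $m$ is absolutely continuous on $\R$. Thus $G\in C^1(\R)$ by \eqref{eq:Gdiff}.

\medskip\noindent\textbf{Step 2} (Boundary values)

We show that at a finite endpoint $e$ of $I$,
\begin{equation}\label{eq:bdry}
\lim_{I\ni z\to e}G_\pm(z)=G(e)^\pm .
\end{equation}
Put $Q_\pm(z)=n_\pm(\{y\in I:y<z<\theta(y)\})$. For almost every $z\in I$,
\[
G_\pm(z)=2\int_{\{y\in I:\,y<z<\theta(y)\}}(\theta(y)-z)\,n_\pm(\mathrm{d}y),\qquad G_\pm'(z)=2j^\pm(z)-2Q_\pm(z).
\]
In particular $2j=G'+2(Q_+-Q_-)$, and hence
\[
(G_++G_-)'=2|j|-2(Q_++Q_-)\le|G'|-4\min(Q_+,Q_-).
\]
Let $y\in I$ satisfy $y<z<\theta(y)$. If $e=a$, then $\theta(y)-z\le f(y)\le\Lambda(z-a)$. If $e=b$, then $\theta(y)-z\le b-z$. In both cases $G_\pm(z)\le2\Lambda|z-e|Q_\pm(z)$, so that
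\[
(G_++G_-)'(z)\le|G'(z)|-\frac{2\min(G_+(z),G_-(z))}{\Lambda|z-e|}.
\]
Now $G_++G_-$ and $G'$ are bounded, whereas $|z-e|^{-1}$ is not integrable at $e$. So the limit of $\min(G_+,G_-)$ at $e$ is zero. Since $G_+-G_-=G$ is continuous, \eqref{eq:bdry} follows.

\medskip\noindent\textbf{Step 3} (Maximum principle)

Suppose that $S=\sup_ZG>0$. As $G$ vanishes at infinity, there is a largest $z\in Z$ with $G(z)=S$. By Steps 1 and 2, we have $G\le G_+\le S$ on every gap. So $G$ has a global maximum at $z$, and $G'(z)=0$.

Assume first that $z$ is the left endpoint of a gap $(z,b)$. On this gap $G_+$ is convex, dominates $G$, and tends to $G(z)$ at $z$. Since $G'(z)=0$, we get $G_+\ge S$ on $(z,b)$. This is impossible if $b=\infty$. If $b<\infty$, then \eqref{eq:bdry} gives $G(b)\ge S$, contrary to the choice of $z$.

Otherwise, there is a zero $z'>z$ with $G>0$ on $[z,z']$. On each gap inside $[z,z']$, the function $G_-$ is convex and nonnegative with boundary values $0$, so it vanishes. By \eqref{eq:split}, $m\ge0$ on $[z,z']$. Hence $G$ is convex there and $G(z')\ge S$, again a contradiction.

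Thus $G\le0$ on $Z$. Exchanging the two solutions gives $G=0$ on $Z$. By Steps 1 and 2, $G_\pm=0$ on every gap, and \eqref{eq:split} yields $m=0$.
\end{proof}

\subsection{Jumps across an isolated zero}

In the next two lemmas $Z=\{0\}$, and we write $f(y)=-b(y)y$ for $y\ne0$.

\begin{lemma}\label{lem:inward}
If $\eta\le b\le2$ for some $\eta>0$, then $f$ is well-posed.
\end{lemma}

\begin{proof}
Note that $|\theta(y)|\le|y|$. Fix $\alpha,R>0$ and $g\in C_b(\R)$.

\medskip\noindent\textbf{Step 1} (Solutions of the resolvent equation)

Let $q=\max_{\beta\in[\eta,2]}\int_0^1|1-s\beta|\dd s$. Then $q<1$ and $A|\cdot|\le q|\cdot|$. So for $w\in C([-R,R])$, the series $Hw=-\sum_{k\ge0}A^k(fw)$ converges uniformly, and
\[
AHw-Hw=fw,\qquad |Hw(y)|\le\frac{2|y|}{1-q}\sup_{[-|y|,|y|]}|w| .
\]
By this bound, Picard iteration shows that for all $p_0,p_1\in\R$ the Volterra equation
\begin{equation}\label{eq:volterra}
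u(y)=p_0+p_1y+\int_0^yH(\alpha u-g)(z)\dd z
\end{equation}
has a unique solution in $C([-R,R])$. It is of class $C^1$, with $u(0)=p_0$ and $u'(0)=p_1$. By \eqref{eq:L}, it satisfies $Lu=\alpha u-g$ on $[-R,R]\setminus\{0\}$.

\medskip\noindent\textbf{Step 2} (Probabilistic representation)

Let $X$ be any solution from $x\in(-R,R)$, and let $\tau$ be its exit time from $(-R,R)$. Jumps do not increase $|X|$, so $|X_\tau|=R$ on $\{\tau<\infty\}$. We claim that
\begin{equation}\label{eq:rep}
u(x)=\E\big[e^{-\alpha\tau}u(X_\tau)\big]+\E\int_0^\tau e^{-\alpha t}g(X_t)\dd t .
\end{equation}
Put $h(y)=u(y)-p_0-p_1y$ and $\kappa_\eps=\sup_{[-2\eps,2\eps]}|h|$, so that $\kappa_\eps=o(\eps)$. Take a smooth $\psi_\eps\colon\R\to[0,1]$ which equals $1$ on $[-\eps,\eps]$, vanishes outside $[-2\eps,2\eps]$, and satisfies $|\psi_\eps'|\le2/\eps$. The function $u_\eps=u-\psi_\eps h$ is affine near $0$, so Lemma \ref{lem:MP}(i) applies to any $C^1$-extension of it. For $y\ne0$ we have $Lu_\eps=(1-\psi_\eps)Lu-r_\eps$, where
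\[
r_\eps=\frac{(h\circ\theta)\,(\psi_\eps\circ\theta-\psi_\eps)-fh\psi_\eps'}{f^2},\qquad
|r_\eps(y)|\le\frac{9\kappa_\eps}{\eta^2y^2}\one_{\{|y|>\eps\}} .
\]
By Lemma \ref{lem:res}, the resolvent measure $m$ of $X$ satisfies $m(\{0\})=0$ and $\int_{|y|>\eps}y^{-2}\,m(\mathrm{d}y)\le C/\eps$. Hence $\int|r_\eps|\dd m\to0$. Applying optional stopping to $u_\eps$ and letting $\eps\downarrow0$ proves \eqref{eq:rep}.

\medskip\noindent\textbf{Step 3} (Boundary conditions)

For $g=0$, \eqref{eq:rep} shows that $u(R)=u(-R)=0$ forces $u=0$. So the linear map $(p_0,p_1)\mapsto(u(-R),u(R))$ is bijective in that case. For general $g$ we can therefore choose $p_0,p_1$ in \eqref{eq:volterra} such that $u(\pm R)=0$. Then $\E\int_0^\tau e^{-\alpha t}g(X_t)\dd t=u(x)$ for every solution $X$ from $x$. Letting $R\to\infty$ determines the resolvent measure.
\end{proof}

\begin{lemma}\label{lem:polar}
If $\frac32\le b\le\Lambda$, then $f$ is well-posed.
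\end{lemma}

\begin{proof}
\textbf{Step 1} (Solutions from $x\ne0$)

We have $|\theta(y)|\ge|y|/2$, and $\varphi(y)=1/|y|$ satisfies
\[
f(y)^2L\varphi(y)=\frac1{|y|}\Big(\frac1{b(y)-1}-1-b(y)\Big)\le0 .
\]
Hence $\varphi(X)$, stopped when $|X|\le\eps$, is a supermartingale. It follows that $\P(\inf_t|X_t|<\eps)\le\eps/|x|$.

Near each $y\neq0$, the function $f$ agrees with a coefficient without zeros. By Lemmas \ref{lem:nocross} and \ref{lem:local}, with $O=\R\setminus\{0\}$, the solution from $x\ne0$ is unique in law. It is the process which follows $\dot y=-1/f(y)$ and jumps from $y$ to $\theta(y)$ at rate $f(y)^{-2}$, because that process solves the same stopped martingale problems. Thus it moves away from $0$ between jumps, and its jump intensity per unit of distance lies between $1/(\Lambda|y|)$ and $1/|y|$.

\medskip\noindent\textbf{Step 2} (Continuity at the origin)

Fix $\alpha>0$ and $g\in C_b(\R)$. For $x\ne0$ let $u(x)=\E_x\int_0^\infty e^{-\alpha t}g(X_t)\dd t$, and let $\omega(r)$ be the oscillation of $u$ on $\{0<|x|\le r\}$. Put $\rho=2\Lambda^2r$, and let $\sigma$ be the exit time from $(-\rho,\rho)$. We claim that
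\[
\P_x(X_\sigma=\rho)\ge c:=\frac{1-2^{-1/\Lambda}}{4\Lambda^2}\qquad\text{for }0<|x|\le r .
\]
Indeed, $X$ leaves $(-r,r)$ at a point $y$ with $r\le|y|\le\Lambda r$. If $y<0$, then with probability at least $1-2^{-1/\Lambda}$ it jumps before reaching $2y$, and it then lands in $[r/2,\rho)$. From any point of $[r/2,\rho)$, it reaches $\rho$ without a jump with probability at least $1/(4\Lambda^2)$.

Moreover $|X_\sigma|\le\Lambda\rho$, so $\E_x\sigma\le\Lambda^2\rho^2$ and $|u(x)-\E_xu(X_\sigma)|\le2\|g\|_\infty\Lambda^2\rho^2$. We obtain
\[
\omega(r)\le(1-c)\,\omega(2\Lambda^3r)+Cr^2 .
\]
Since $u$ is bounded, $\omega(0+)=0$. Thus $u$ has a limit $u_0$ at the origin.

\medskip\noindent\textbf{Step 3} (Solutions from $0$)

Let $X$ be a solution from $0$, and let $\sigma_r$ be its exit time from $(-r,r)$. Then $r\le|X_{\sigma_r}|\le\Lambda r$ and $\E\sigma_r\le\Lambda^2r^2$. Conditioning at $\sigma_r$ and using Step 1, we find
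\[
\E\int_0^\infty e^{-\alpha t}g(X_t)\dd t=\E u(X_{\sigma_r})+O(r^2).
\]
Letting $r\downarrow0$ shows that the left-hand side equals $u_0$.
\end{proof}

\subsection{Proof of the uniqueness results}

\begin{proof}[Proof of Theorem \ref{th:unique}]
By Lemma \ref{lem:local} with $O=\R$, it suffices to find, for each $z\in\R$, a well-posed $\tilde f$ which agrees with $f$ near $z$. If $f(z)\ne0$, we take $\tilde f$ without zeros and use Lemma \ref{lem:nocross}.

If $z\in Z$ satisfies \ref{A1}, put $d(y)=(\delta-|y-z|)^+$ and $\tilde f=\max(-d,\min(f,d))$. Then $\tilde f=f$ on $\{|y-z|<\delta/2\}$, and $|\tilde f|$ is bounded by the distance to its own zero set $Z\cup\{d=0\}$. So Lemma \ref{lem:nocross} applies.

In the other cases we may assume that $z=0$. Extend $f$ from $[-\delta,\delta]$ by keeping $\tilde f(y)/y$ constant on each of the two remaining half-lines. In cases \ref{A2}, \ref{A3} and \ref{A4}, the coefficient $\tilde f$ is well-posed by Lemma \ref{lem:nocross}, \ref{lem:inward} and \ref{lem:polar}, respectively. The last sentence of the theorem follows from Example \ref{ex}.
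\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The convergence follows from Lemma \ref{lem:MP}(iii). For the representation property we use the argument of \cite{emery}. By the Jacod--Yor theorem \cite{JY}, this property is equivalent to extremality of the law $P$ of $X$ among the laws of local martingales starting from $x$. Any such law $Q\ll P$ again satisfies \eqref{SE}, so $Q=P$ by Theorem \ref{th:unique}. Hence $P$ is extremal.
\end{proof}

\section{Non-uniqueness for a Lipschitz coefficient}\label{sec:non}

Our second main result shows that `$C^1$' cannot be replaced by `Lipschitz' in Theorem \ref{th:unique}.

\begin{theorem}\label{th:nonunique}
There is a Lipschitz function $f\ge0$, supported in $[0,1]$, such that for every $x\in\R$ equation \eqref{SE} has two solutions from $x$ with different laws.
\end{theorem}

We first express occupation times through an increasing Markov chain. The coefficient is then designed in terms of that chain.

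\subsection{An increasing chain}

Let $f$ be bounded with $\inf f>0$. The \emph{$f$-chain} is the Markov chain
\[
Y_{k+1}=Y_k+U_kf(Y_k),
\]
where the $U_k$ are independent and uniform on $(0,1)$. Its transition operator is $A$.

\begin{lemma}\label{lem:chain}
Let $f$ be as above, and let $\chi\colon\R\to[0,1]$ be continuous with support in $[0,1]$. Let $X$ be a solution from $0$, and put
\[
\tau=\inf\{t:X_t\le-1\},\qquad \Phi(X)=\int_0^\tau\chi(X_t)\dd t .
\]
If $Y_0$ is uniform on $(-1,0)$, then
\[
\E\,\Phi(X)=\E\sum_{k\ge0}f(Y_k)\chi(Y_k),\qquad \E\,\Phi(X)^2\le32(1+\|f\|_\infty)^2 .
\]
\end{lemma}

\begin{proof}
The series $v=\sum_{k\ge0}A^k(f\chi)$ converges locally uniformly, since $\inf f>0$. Its sum vanishes on $(1,\infty)$, and
\[
0\le v(y)\le2\,\E_y\sum_k(Y_{k+1}-Y_k)\one_{[0,1]}(Y_k)\le2(1+\|f\|_\infty).
\]
Put $\varphi(y)=\int_{-1}^yv(z)\dd z$. Then $L\varphi=-\chi$ by \eqref{eq:L}, and $0\le\varphi\le4(1+\|f\|_\infty)$ on $[-1,\infty)$.

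The jumps of $X$ are bounded and nonnegative. So $X$ leaves $(-1,R)$ in finite mean time, and does so at the upper end with probability at most $1/(R+1)$. Hence $\tau<\infty$ and $X_\tau=-1$ a.s. Lemma \ref{lem:MP}(i) now gives
\[
\E\Big[\int_{t\wedge\tau}^\tau\chi(X_s)\dd s\,\Big|\,\mathcal F_t\Big]=\varphi(X_{t\wedge\tau}).
\]
Taking $t=0$ yields the first claim. The second follows from $\E\Phi(X)^2=2\E\int_0^\tau\chi(X_t)\varphi(X_t)\dd t$.
\end{proof}

\subsection{Construction of the coefficient}

Fix
\[
M=1000,\qquad \eta=1/M,\qquad N=3(M^2+1),\qquad o_i=(i-1)(M^2+1)\quad(i=1,2,3).
\]
A \emph{block} is a continuous function $F\colon\R\to[0,M^2]$ supported in $[0,1]$. For $H>0$, let $g_H$ be the function which vanishes outside $[1,M+1+\eta]$ and interpolates linearly between the points
\[
(1,0),\quad(2,1),\quad(3,1),\quad(3+\eta,H),\quad(M+1,H),\quad(M+1+\eta,0).
\]
Define blocks recursively by
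\begin{equation}\label{eq:rec}
F_0(y)=\frac1Ng_{NM}(Ny-o_3),\qquad
F_{n+1}(y)=F_0(y)+\frac1N\sum_{i=1}^2\big(F_n+g_{NM^2}\big)(Ny-o_i).
\end{equation}
The five summands of $F_{n+1}$ are supported in intervals with disjoint interiors. By induction, every $F_n$ has Lipschitz constant at most $NM^3$, and $\|F_{n+2}-F_{n+1}\|_\infty\le\|F_{n+1}-F_n\|_\infty/N$. So $F_n$ converges uniformly to a Lipschitz block $f$. This is the coefficient of Theorem \ref{th:nonunique}. We approximate it by the strictly positive functions
\[
f_n=\max(F_n,N^{-n-1}).
\]

Let $F$ be a block and $0<\eps\le1$. Start the $\max(F,\eps)$-chain at a point $y\le0$, and let $Y_*$ be its last position in $(-\infty,1]$. We say that the chain exits \emph{short} if $F(Y_*)=M$, and \emph{long} if $F(Y_*)=M^2$. It may do neither.

The function $g_H$ sorts these exits. Its \emph{gate} is the interval $I=[3+\eta,M+1]$, on which $g_H=H$. Its \emph{free zone} is the interval $J=[M+1+\eta,M^2+1]$, on which $g_H=0$.

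\begin{lemma}\label{lem:gate}
Let $F$ be a block, $H>0$ and $0<\eps\le1$. Start the $\max(F+g_H,\eps)$-chain at $y\le0$, and let $V$ be its first position in $(3,\infty)$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\P(V\notin I\cup J)\le4/M$,
\item $(1-2/M)\,\P(\mathrm{long})\le\P(V\in J)\le1-\P(\mathrm{short})$.
\end{enumerate}
If $F=0$, then $\P(V\in I)\ge1-4/M$.
\end{lemma}

\begin{proof}
Let $W$ be the first position in $(1,\infty)$. Given the trajectory up to $Y_*$, it is uniform on $(1,Y_*+\max(F(Y_*),\eps))$. In particular $W\le M^2+1$. If $W>3$, then $V=W$. If $W\le3$, then $V\le4$, because steps from $(1,3]$ have length at most $1$.

(i): Whatever the right endpoint of the interval on which $W$ is uniform, we have
\[
\P\big(W\in(3,3+\eta)\cup(M+1,M+1+\eta)\big)\le\eta/2+\eta/M\le\eta .
\]
Steps from $(2,3]$ are uniform on $(0,1)$, so the expected number of visits to $(2,3]$ is at most $\sum_{k\ge0}1/k!<3$. Hence $\P(W\le3,\,V<3+\eta)\le3\eta$.

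(ii): After a short exit we have $W\le M+1$, so $V\notin J$. After a long exit, $W$ is uniform on an interval of length at least $M^2-1$. It then misses $J$ with probability at most $(M+\eta)/(M^2-1)\le2/M$.

If $F=0$, then $W\le2$ and $V\notin J$, so the last claim follows from (i).
\end{proof}

Part (i) holds for every block, whatever the way in which it is left. This prevents errors from accumulating over the levels of \eqref{eq:rec}. For the $f_n$-chain, put
\[
s_n=\inf_{y\le0}\P_y(\mathrm{short}),\qquad \ell_n=\inf_{y\le0}\P_y(\mathrm{long}).
\]

\begin{lemma}\label{lem:parity}
We have $s_n\ge0.95$ for even $n$, and $\ell_n\ge0.98$ for odd $n$.
\end{lemma}

\begin{proof}
Multiply the $f_{n+1}$-chain by $N$. Its coefficient becomes $Nf_{n+1}(\cdot/N)$. On the three intervals $o_i+[0,M^2+1]$, this coefficient is a translate of the one in Lemma \ref{lem:gate}, with $\eps=N^{-n-1}$ and
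\[
(F,H)=(F_n,NM^2)\ \text{ for }i=1,2,\qquad (F,H)=(0,NM)\ \text{ for }i=3 .
\]
The coefficient equals $\eps$ on $(-\infty,0]$ and on the free zones. For $i=1,2$, the $i$-th free zone ends at $o_{i+1}$. So whenever the chain lands there, the strong Markov property lets us apply Lemma \ref{lem:gate} to the next interval.

From each of the three gates, the next step leaves $[0,N]$ with probability at least $1-1/M$. For the $f_{n+1}$-chain, this is a long exit in the case of the first two gates, and a short exit in the case of the third.

By Lemma \ref{lem:gate}, the chain misses both of the first two gates with probability at most $8/M+(1-s_n)^2$. It passes through the first two free zones and then lands in the third gate with probability at least $\ell_n^2(1-2/M)^2(1-4/M)$. Therefore
\[
\ell_{n+1}\ge1-(1-s_n)^2-9/M,\qquad s_{n+1}\ge\ell_n^2-9/M .
\]
Only the third gate is present in $F_0$, and the same reasoning gives $s_0\ge1-5/M$. Finally, $s_n\ge0.95$ implies $\ell_{n+1}\ge0.9885$, and then $s_{n+2}\ge0.96$. The claim follows by induction.
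\end{proof}

\subsection{Proof of the non-uniqueness theorem}

\begin{proof}[Proof of Theorem \ref{th:nonunique}]
Put $\chi=(2f/M^2-1)^+$, and define $\tau$ and $\Phi$ as in Lemma \ref{lem:chain}. Let $X^n$ be the solution from $0$ with coefficient $f_n$.

\medskip\noindent\textbf{Step 1} (Occupation times of the approximations)

Let $n\ge1$. On the two intervals $(o_i+[0,1])/N$, $i=1,2$, both $f$ and $F_n$ are smaller than $1$. Elsewhere they agree. Hence $\chi=(2f_n/M^2-1)^+$.

A long exit contributes a term $M^2$ to the sum in Lemma \ref{lem:chain}. So Lemma \ref{lem:parity} gives
\begin{equation}\label{eq:odd}
\E\,\Phi(X^n)\ge0.98\,M^2\qquad\text{for odd }n .
\end{equation}
From a point of $\{\chi>0\}$, the next step of the $f_n$-chain leaves $[0,1]$ with probability at least $1-2/M^2$, and such an exit is not short. As there is only one exit, the expected number of visits to $\{\chi>0\}$ is at most $(1-s_n)/(1-2/M^2)$. Hence
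\begin{equation}\label{eq:even}
\E\,\Phi(X^n)\le0.06\,M^2\qquad\text{for even }n\ge2 .
\end{equation}

\medskip\noindent\textbf{Step 2} (Passage to the limit)

By Lemma \ref{lem:MP}(iii), the odd and the even terms of $(X^n)$ have subsequential limits in law, $X^{\mathrm{odd}}$ and $X^{\mathrm{even}}$. Both are solutions from $0$ with coefficient $f$.

Let $X$ be any such solution. As in the proof of Lemma \ref{lem:chain}, $\tau<\infty$ a.s. Since $f=0$ on $(-\infty,0]$, L\'evy's characterization shows that $X$ evolves as a Brownian motion while it is negative. Thus a.s.\ $\inf_{[0,t]}X>-1$ for all $t<\tau$, and $X$ takes values below $-1$ immediately after $\tau$. At such paths, $\tau$ and $\Phi$ are continuous for the Skorokhod topology.

By Lemma \ref{lem:chain}, the variables $\Phi(X^n)$ are bounded in $L^2$. So \eqref{eq:odd} and \eqref{eq:even} pass to the limit:
\[
\E\,\Phi(X^{\mathrm{even}})\le0.06\,M^2<0.98\,M^2\le\E\,\Phi(X^{\mathrm{odd}}).
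\]
This proves the theorem for $x=0$.

\medskip\noindent\textbf{Step 3} (Other initial values)

A solution from any $x$ hits $0$ a.s. For $x<0$ it is a Brownian motion until then, and for $x>0$ the argument for $\tau<\infty$ applies. Stop one such solution at $0$, and continue it by an independent copy of either $X^{\mathrm{odd}}$ or $X^{\mathrm{even}}$. By Lemma \ref{lem:MP}(ii), both processes are solutions from $x$. By Step 2, their laws differ.
\end{proof}

\begin{remark}
The average of these two laws is again the law of a solution, and it is not extremal. By \cite{JY}, a normal martingale can therefore satisfy \eqref{SE} with a Lipschitz coefficient and a deterministic initial value, and still fail to have the predictable representation property.

Theorems \ref{th:unique} and \ref{th:nonunique} show that the infimum of the Lipschitz constants of coefficients that are not well-posed lies in $[1,\infty)$. We have not determined its value.
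\end{remark}

\end{document}
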